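# A one-page proof of the random Turán theorem for arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu, Nie and Zeng determined, up to polylogarithmic factors, the largest size of a subset with no three collinear points in a $p$-random subset of $\mathbb F_q^2$. We give a one-page proof that uses only the Cauchy–Schwarz, Markov and Chernoff inequalities. Its core is a linear recurrence showing that all large arcs lie in a small family of sets of size at most $q+2$. This size is best possible for even $q$. The same procedure proves the other four headline theorems of their paper and improves their counting bounds in higher dimensions.

## 1. Introduction

A subset of $\mathbb F_q^d$ is in *general position* if no $d+1$ of its points lie on a hyperplane. For $d=2$, such a set is called an *arc*. Let $S_p\subseteq\mathbb F_q^d$ contain each point independently with probability $p=p(q)$. Let $\alpha(\mathbb F_q^d,p)$ be the largest size of a general position subset of $S_p$.

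Throughout, $q$ is a prime power tending to infinity and logarithms are natural. We write $f\ll g$ for $f=o(g)$, and "a.a.s." for "with probability tending to 1".

**Theorem 1.** *Write $\alpha=\alpha(\mathbb F_q^2,p)$. The following hold a.a.s.*

* **(a)** *If $q^{-2}\ll p\ll q^{-3/2}$, then $\alpha=(1+o(1))pq^2$.*
* **(b)** *If $q^{-3/2}/\log q\le p\le q^{-1/2}\log^2q$, then $\sqrt q/(2\log q)\le\alpha\le2\sqrt q\log^2q$.*
* **(c)** *If $q^{-1/2}\log^{3/2}q\ll p\le1$, then $\alpha=(1+o(1))pq$.*

This contains the main theorem of Chen, Liu, Nie and Zeng [4, Theorem 1.1]. They obtain $\Theta(pq^2)$ in the first range, and $\Theta(pq)$ for $p\ge q^{-1/2}\log^2q$.

### Previous proofs

The difficulty lies in the upper bound in (c). After partial results of Roche-Newton and Warren [10] and of Bhowmick and Roche-Newton [1], three routes to the bound $O(pq)$ for $p\ge q^{-1/2+o(1)}$ were found.

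* Chen, Liu, Nie and Zeng [4] compute the spectrum of the point–line incidence graph, deduce a balanced supersaturation theorem, and iterate the hypergraph container lemma.
* Lim, Nie and Zeng [8] replace the spectral argument by container-clique trees, still iterating the hypergraph container lemma. They obtain $(1+o(1))pq$ for $p\ge q^{-1/2}\log^3q$.
* Nenadov [9] gives the simplest argument we know of. He shows that there are at most $\binom{(1+\varepsilon)q}{m}$ arcs of size $m\ge C_\varepsilon\sqrt q\log^{3/2}q$. A first moment bound then gives $\alpha=O(pq)$ in the range of (c).

Nenadov's proof has two stages. He first fixes a seed subset of the arc and uses a supersaturation lemma from [1] to show that an associated graph is locally dense. He then applies the graph container lemma of Kohayakawa, Lee, Rödl and Samotij [7], which rests on the Kleitman–Winston algorithm [6].

### What is new

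Our main contribution is the proof of Theorem 1; the estimates in that theorem can also be extracted from Nenadov's argument. We deduce them from the following statement, which appears to be new.

**Theorem 2.** *Let $q$ be large and let $t=\lceil2\sqrt{(q+1)\log q}\,\rceil+1$. There is a family of at most $q^{2t}$ subsets of $\mathbb F_q^2$, each of size at most $q+2$, such that every arc with at least $t$ points lies in one of them.*

Sets with this covering property are called *containers*. The earlier arguments give containers of size $9q$ or about $(1+\varepsilon)q$. The size $q+2$ is Bose's classical upper bound for a single arc [3], and hyperovals attain it when $q$ is even.

The proof picks points of the arc one at a time. The selection rule is the variant of the Kleitman–Winston rule used by Blais and Seth [2]. Counting along the lines through a point is also standard [1, 3, 9]. The simplification comes from two choices.

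1. Every selected point also serves as a seed point in all later steps, so there is only one stage.
2. We measure a container by its *excess over $q+2$*. One application of Cauchy–Schwarz shows that step $i$ multiplies this excess by at most $1-i/(q+1)$.

This recurrence replaces the supersaturation lemma, the local density estimate and the container lemma, together with their auxiliary parameters.

Section 2 is the complete proof of Theorems 1 and 2. Section 3, which is not needed for them, treats higher dimensions and counting.

## 2. The proof

**Proof of Theorem 2.** Let $A$ be an arc with at least $t$ points. Since $q$ is large, $t\le q$. We maintain disjoint sets $F$ of selected points and $U$ of candidates such that

$$F\subseteq A\subseteq F\cup U,\qquad\text{and no line through two points of $F$ meets $U$.}\tag{1}$$

Start with $F=\varnothing$ and $U=\mathbb F_q^2$, and perform the following step $t$ times. For $y\in U$, let $N(y)$ be the set of points of $U\setminus\{y\}$ on the lines joining $y$ to the points of $F$. Choose $x\in A\setminus F$ with $|N(x)|$ largest, and replace $(F,U)$ by

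$$F'=F\cup\{x\},\qquad U'=\bigl\{y\in U\setminus(\{x\}\cup N(x)):\ |N(y)|\le|N(x)|\bigr\}.\tag{2}$$

Since $A$ is an arc, it misses $N(x)$. By the choice of $x$, therefore, $A\setminus F'\subseteq U'$. The lines joining $x$ to $F$ miss $U'$, so (1) is preserved.

The pair $(F',U')$ is determined by $F$, $U$ and $x$. Hence the final set $F\cup U$ is determined by the sequence of $t$ selected points, and takes at most $q^{2t}$ values as $A$ varies. It remains to bound its size.

Consider the step with $|F|=i$, and fix $z\in F$. Of the $q+1$ lines through $z$, exactly $i$ contain another point of $F'$, and these miss $U'$. The other $r=q+1-i$ lines split $U'$ into parts of sizes $n_1,\dots,n_r$. By Cauchy–Schwarz, the average over $y\in U'$ of the number of points of $U'$ on the line $zy$ is $\sum_jn_j^2/|U'|\ge|U'|/r$.

For fixed $y$, the $i$ lines $zy$ with $z\in F$ are distinct by (1), so they meet only at $y$. Together with (2), this gives

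$$|U|-|U'|-1\ \ge\ |N(x)|\ \ge\ \frac1{|U'|}\sum_{y\in U'}|N(y)|\ \ge\ i\Bigl(\frac{|U'|}{r}-1\Bigr).\tag{3}$$

(If $U'$ is empty, omit the average; the right side is then at most $0$.)

Let $w=|F\cup U|-(q+2)$ be the excess before the step. The excess after it is $w'=|U'|-r$. Thus (3) says that $w-w'\ge iw'/r$, that is,

$$w'\le\Bigl(1-\frac{i}{q+1}\Bigr)w.$$

The initial excess is less than $q^2$, so the final excess is less than

$$q^2\prod_{i=0}^{t-1}\Bigl(1-\frac i{q+1}\Bigr)\le q^2\exp\Bigl(-\frac{t(t-1)}{2(q+1)}\Bigr)\le1.$$

Being an integer, it is at most $0$. ∎

**Proof of Theorem 1.** We use Chernoff's bound: a binomial variable $X$ with mean $\mu$ satisfies $\Pr(|X-\mu|\ge\varepsilon\mu)\le2e^{-\varepsilon^2\mu/3}$ for $0<\varepsilon<1$.

(c) Fix $0<\varepsilon<1$. The probability that some container from Theorem 2 has at least $(1+\varepsilon)p(q+2)$ points of $S_p$ is at most
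$$2q^{2t}e^{-\varepsilon^2pq/3}=o(1),$$
because $t\log q=O(\sqrt q\log^{3/2}q)=o(pq)$. An arc lying in no container has fewer than $t=o(pq)$ points. This proves the upper bound. For the lower bound, the parabola $\{(a,a^2):a\in\mathbb F_q\}$ is an arc, and a.a.s. it contains $(1+o(1))pq$ points of $S_p$.

(a) A.a.s. $|S_p|=(1+o(1))pq^2$. The expected number of collinear triples in $S_p$ is at most $p^3q^5=o(pq^2)$. By Markov's inequality there are a.a.s. $o(pq^2)$ of them. Deleting one point from each leaves an arc of size $(1+o(1))pq^2$.

(b) The variable $\alpha$ is stochastically increasing in $p$. Apply (a) at $p=q^{-3/2}/\log q$ and (c) at $p=q^{-1/2}\log^2q$. ∎

## 3. Higher dimensions and counting

The same step (2) proves Theorems 1.2–1.5 of [4]. In this section $d$ is fixed, and implied constants may depend on it.

**Theorem 3.** *For every $d\ge3$ there is a constant $K$ such that the following hold for large $q$.*

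* **(i)** *Let $t=\lceil K\sqrt{q\log q}\,\rceil$. There is a family of at most $q^{dt}$ sets, each of size at most $q+1+t$, such that every general position set in $\mathbb F_q^d$ with at least $t$ points lies in one of them.*
* **(ii)** *Let $q^{-1/2}\le\delta\le q^{-1/d}$. The same holds with $t=\lceil K\delta^{-1}\log q\rceil$ and sets of size at most $2\delta q^d$.*

**Proof.** Call a set *generic* if all its subsets of size at most $d+1$ are affinely independent. A general position set $A$ with more than $d$ points is generic.

Run step (2) $t$ times from $F=\varnothing$ and $U=\mathbb F_q^d$, now with
$$N(y)=\{y'\in U\setminus\{y\}:F\cup\{y,y'\}\text{ is not generic}\}.$$
Throughout, $F\subseteq A\subseteq F\cup U$, and $F\cup\{y\}$ is generic for every $y\in U$. There are at most $q^{dt}$ outcomes. If $U$ becomes empty, the container has size $t$ and we are done, so assume that it does not.

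Consider the step with $|F|=i$. Put $u=|U'|$, and let $\mathbb E_y$ denote the average over $y\in U'$. As in (3),
$$|U|-u\ge\mathbb E_y|N(y)|.\tag{4}$$
For a $(d-1)$-subset $B\subseteq F$, let $H_B(y)$ be the set of points of $U'\setminus\{y\}$ on the hyperplane spanned by $B\cup\{y\}$. Then $H_B(y)\subseteq N(y)$. The $q+1$ hyperplanes containing $B$ partition $U'$, so Cauchy–Schwarz gives
$$\mathbb E_y|H_B(y)|\ge\frac u{q+1}-1.\tag{5}$$
The two parts differ in how we bound the overlaps of the sets $H_B(y)$.

(i) Suppose $i\ge2d$, and fix distinct $y,y'\in U'$. Choose $B=\{z_1,\dots,z_{d-1}\}\subseteq F$ uniformly at random, one point at a time. If $y'\in H_B(y)$, then some $z_j$ lies in the affine span of $y,y',z_1,\dots,z_{j-1}$. This span lies in a hyperplane through $y$, so it contains at most $d-1$ points of $F$. Each $z_j$ is chosen from at least $i/2$ points, and hence $\Pr_B(y'\in H_B(y))\le2d^2/i$.

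It follows that $\mathbb E_B|H_B(y)|\le(2d^2/i)|N(y)|$. Put $w=|U|-(q+1)$ and $w'=u-(q+1)$. By (4) and (5),
$$w-w'\ge\frac{i\,w'}{2d^2(q+1)}.$$
Since $1+a\ge e^{a/2}$ for $0\le a\le1$, the final value of $w$ is less than
$$q^d\exp\Bigl(-\sum_{i=2d}^{t-1}\frac i{4d^2(q+1)}\Bigr),$$
which is at most $1$ if $K$ is large. So at the end $|U|\le q+1$ and $|F|=t$.

(ii) Since $t\le\delta q^d$, it suffices to show that $|U|\le\delta q^d$ at the end. Suppose not. Then $u>\delta q^d$ at every step.

Put $M=\lceil\delta q/4\rceil$. If $i\ge dq^{1/d}$, then $\binom i{d-1}\ge q^{1-1/d}\ge M$, so we can fix $M$ different sets $B$. For each $y$, the corresponding $M$ hyperplanes are distinct because $F\cup\{y\}$ is generic. Any two of them share at most $q^{d-2}$ points. By (4), (5) and inclusion–exclusion,
$$|U|-u\ \ge\ M\Bigl(\frac u{q+1}-1-\frac{M-1}2q^{d-2}\Bigr)\ \ge\ \frac{Mu}{2q}\ \ge\ \frac{\delta u}8.$$
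Here we used $(M-1)q^{d-2}/2\le u/(8q)$ and $u/q\to\infty$.

Thus each such step divides $|U|$ by at least $1+\delta/8$. Since $\delta^{-1}\ge q^{1/d}$, at least $t/2$ steps have $i\ge dq^{1/d}$. But $(1+\delta/8)^{t/2}\ge q^{K/32}>q^d$ when $K>32d$, a contradiction. ∎

**Corollary 4.** *Let $d\ge2$. The number of general position sets in $\mathbb F_q^d$ is at most $2^{q+O(\sqrt q\log^{3/2}q)}$. For $m\gg\sqrt q\log^{3/2}q$, at most $\binom{(1+o(1))q}m$ of them have size $m$.*

**Proof.** Take $t$ from Theorem 2 or Theorem 3(i), and put $n=q+1+t$. There are at most $q^{dt}$ sets with fewer than $t$ points, and at most $q^{dt}2^n$ other general position sets. None of them has more than $n$ points. For $t\le m\le n$, the number of size $m$ is at most
$$q^{dt}\binom nm\le\binom{\lceil\lambda n\rceil}m,\qquad\text{where }\lambda=q^{dt/m}.$$
In the stated range of $m$ we have $\lambda=1+o(1)$. ∎

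Corollary 4 contains Theorems 1.3–1.5 of [4]. For $d=2$, its second assertion is Nenadov's theorem. For $d\ge3$, it improves the error term $q^{2d/(2d+1)+o(1)}$ and the range $m\ge q^{d/(d+1)}\log^3q$ obtained in [4].

**Corollary 5.** *Let $d\ge3$ and write $\alpha=\alpha(\mathbb F_q^d,p)$. The following hold a.a.s.*

* **(a)** *If $q^{-d}\ll p\ll q^{-d+1/d}$, then $\alpha=(1+o(1))pq^d$.*
* **(b)** *If $p\ge q^{-d+1/d}/\log q$, then $\alpha=\Omega(q^{1/d}/\log q+pq)$.*
* **(c)** *If $p\gg q^{-1/2}\log^{3/2}q$, then $\alpha=(1+o(1))pq$. For every $p$, $\alpha=O(pq+\sqrt q\log^2q)$.*
* **(d)** *For every $p$, $\alpha=O\bigl((q^{1/d}+p^{1/2}q^{d/2})\log^2q\bigr)$.*

**Proof.** There are $O(q^d)$ hyperplanes, each with $q^{d-1}$ points. So the expected number of $(d+1)$-subsets of $S_p$ lying on a hyperplane is $O((pq^d)^{d+1}/q)$. Part (a) follows by deletion, as before.

Part (b) follows from (a), monotonicity in $p$, and Chernoff's bound for the moment curve $\{(a,a^2,\dots,a^d):a\in\mathbb F_q\}$. This curve is in general position, since a nonzero polynomial of degree at most $d$ has at most $d$ roots.

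Part (c) is proved exactly as Theorem 1(b) and (c), using Theorem 3(i) and the moment curve.

For (d), first suppose $q^{-d+2/d}\le p\le q^{-d+1}$. Apply Theorem 3(ii) with $\delta=(pq^d)^{-1/2}$, and put $m=\lceil2dt\log q\rceil$. Each container has at most $2/\delta$ points of $S_p$ in expectation. It therefore has $m$ or more with probability at most
$$\Bigl(\frac{2e}{\delta m}\Bigr)^m\le e^{-m}\le q^{-2dt}.$$
By the union bound, a.a.s. $\alpha<m=O(p^{1/2}q^{d/2}\log^2q)$. For smaller $p$, use monotonicity. For larger $p$, use (c), since then $p^{1/2}q^{d/2}\ge\max\{\sqrt q,pq\}$. ∎

Corollary 5 contains Theorem 1.2 of [4]. For intermediate $p$ and $d\ge3$, it is weaker than the later theorem of Chen, Nie, Yu and Zhang [5], whose case $d=3$ is due to Balogh and Luo. That theorem determines $\alpha(\mathbb F_q^d,p)$ up to polylogarithmic factors throughout, and we do not reprove it here.
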